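# Short proofs of the Kim–Wilton theorems on polygonal words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Wilton proved that a word $w$ in a free group is polygonal exactly when a cover of the associated double $X(w)$ contains a closed hyperbolic surface. We give a short, elementary proof that does not use Wise's subgroup separability theorem. We also derive all their families of polygonal words in rank two from one construction. That construction gives a short proof of the rank-two Tiling Conjecture for words, first proved by Kim and Oum.

## 1. Statements and previous work

Let $F$ be a free group of finite rank at least two with a fixed basis, and let $R$ be the corresponding rose. A *labelled graph* has oriented edges labelled by generators, and so maps to $R$. It is *immersed* if no vertex has two outgoing edges, or two incoming edges, with the same label.

Let $w\neq1$ be cyclically reduced, and let $C$ be the labelled circle spelling $w$. Proper powers are allowed. For a map of graphs $f\colon T\to G$, form the double mapping cylinder
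$$M(T\to G)=\big(G\times\{0,1\}\ \sqcup\ T\times[0,1]\big)\big/\big((p,t)\sim(f(p),t)\text{ for }t=0,1\big).$$
Put $X(w)=M(C\to R)$. Its fundamental group is the double $D(w)=F*_{\langle w\rangle}F$.

Take $m$ polygons whose boundaries spell nonzero powers of $w$, and glue their sides in pairs, respecting labels and orientations. The resulting closed surface $S$ is *$w$-polygonal* if its 1-skeleton $\Gamma$ is immersed. The word $w$ is *polygonal* if some such surface has $\chi(S)<m$. Since $\chi(S)=\chi(\Gamma)+m$, this condition is simply
$$\chi(\Gamma)<0 .$$
A closed surface is *hyperbolic* if it is connected and has negative Euler characteristic. It need not be orientable.

The main theorem of Kim and Wilton is the following [KW, Theorem 2.11 and Corollary 2.14].

**Theorem A.**

1. *If $w$ is polygonal, then a closed hyperbolic surface embeds $\pi_1$-injectively in a finite cover of $X(w)$. In particular, $D(w)$ contains a hyperbolic surface group.*
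2. *If a closed hyperbolic surface embeds in a covering space of $X(w)$, then $w$ is polygonal.*

In (2) they assume that the cover has finitely generated fundamental group. Our proof does not need this.

Their other headline result [KW, Theorem 1.2] gives four families of polygonal words in $F_2=\langle a,b\rangle$. All four are special cases of the next theorem (see §4).

**Theorem B.** *Let $w=\prod_{i=1}^l a^{p_i}b^{q_i}$, with $l\ge1$, nonzero exponents, and indices modulo $l$. Put*
$$\alpha=\sum_i(|p_i|-1),\qquad \beta=\sum_i(|q_i|-1),\qquad \sigma=\sum_i\big(\operatorname{sign}(p_iq_i)+\operatorname{sign}(q_ip_{i+1})\big).$$
*If $|\sigma|\le2\min(\alpha,\beta)$, then $w$ is polygonal.*

### Previous proofs

To prove Theorem A(2), Kim and Wilton first move the surface into a finite cover, using Wise's theorem that $D(w)$ is subgroup separable [Wis] and Scott's criterion [Sc]. They then replace that cover by a symmetric one and apply a characterization of polygonality by a commutative diagram. Part (1) goes through the same characterization.

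Kim [K, Theorem 6] gives a brief version of (1) for sets of root-free words. That version leaves implicit that the polygon boundaries embed as distinct elevations, and it refers to [KW] for $\pi_1$-injectivity and for the converse. The later papers [KO] and [LT] quote (1) from these sources. I know of no other proof of Theorem A.

Theorem B follows from the theorem of Kim and Oum [KO] that every minimal diskbusting list of words in $F_2$ is polygonal. Their proof is an induction on Whitehead graphs, driven by a permutation of edges that is constructed from an auxiliary digraph by a case analysis.

In higher rank, further cases of the Tiling Conjecture are proved in [KO] and [LT]. Wilton [Wil] proved that every one-ended hyperbolic double contains a surface subgroup, by a method that does not assert polygonality.

### What is new

The contribution is the proofs.

- **Theorem A(2)** is proved by cutting the surface inside the given cover. Wise's theorem, Scott's criterion and both changes of cover disappear.
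- **Theorem A(1)** uses the same cover and surface as [KW]. One observation about vertices of valence two replaces their Lemmas 2.9 and 2.10.
- **Theorem B** uses the framework of [KO]: balanced cycles, unions of perfect matchings, and separate treatment of surplus edges. The induction and the case-by-case construction of a permutation are replaced by a short convexity argument, Lemma 2. We treat single words, as [KW] does, rather than lists.

Beyond elementary topology, we use only invariance of domain and the fact that a group embeds in its HNN extensions. The proof of Theorem A is entirely in §2.

## 2. Proof of Theorem A

We use two restatements of the definitions. First, a labelled circle spells a nonzero power of $w$ exactly when it covers $C$, preserving labels and edge orientations. Second, if attaching discs to a finite graph along closed edge paths gives a closed surface, then that surface is obtained by gluing the sides of the discs in pairs. Indeed, every edge lies on two sides and every vertex link is a single circle.

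### Proof of (1)

Let $S$ be $w$-polygonal with $\chi(\Gamma)<0$. Passing to a component, assume that $S$ is connected. Let $T$ be the disjoint union of the polygon boundaries, directed so as to read positive powers of $w$. We have the gluing map $f\colon T\to\Gamma$ and a covering $g\colon T\to C$.

*Claim: the map $(f,g)\colon T\to\Gamma\times C$ is injective.*

Otherwise two distinct corners $p,q$ have the same image; call such corners *twins*. The sides following $p$ and $q$ read the same letter from the same vertex of $\Gamma$. Since $\Gamma$ is immersed, these sides are glued to each other. The same holds for the sides preceding $p$ and $q$. So these two corners make up the whole link of $f(p)$, and $f(p)$ has valence two.

The corners following $p,q$ are again twins, as are the corners preceding them. Thus twins also occur at every neighbour of $f(p)$. By connectedness, every vertex of $\Gamma$ has valence two. This contradicts $\chi(\Gamma)<0$ and proves the claim.

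The edges of $\Gamma$ with a given label define a partial injection of its finite vertex set. Extend each of these to a permutation, as in [St]. This adds edges to $\Gamma$ and turns it into a finite cover $R'$ of $R$. Pulling $R'$ back along the projection $X(w)\to R$ gives a finite cover
$$X'=M(C'\to R'),\qquad C'=\{(r,c)\in R'\times C:\ r\text{ and }c\text{ have the same image in }R\}.$$
By the claim, $(f,g)$ identifies $T$ with a union of circles of $C'$. Hence $X'$ contains
$$\Sigma=M(T\to\Gamma).$$
Each half of $\Sigma$ is $S$ with an open disc removed from each polygon. So $\Sigma$ is a closed connected surface, and $\chi(\Sigma)=2\chi(\Gamma)<0$.

Finally, $X'$ is built from $\Sigma$ by attaching edges and then cylinders. Each edge adds a free factor $\mathbb Z$ to the fundamental group. Each cylinder gives an HNN extension, because its two ends have infinite order: they project to conjugates of nonzero powers of $w$ in $\pi_1R$. Therefore $\pi_1\Sigma$ injects into $\pi_1X'\le D(w)$. ∎

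### Proof of (2)

Any cover of $X(w)$ consists of a graph $G$ covering $R\sqcup R$, with $C'\times[0,1]$ attached along its ends. Here $C'$ is a cover of $C$, possibly disconnected or noncompact. Let $\Sigma$ be a closed hyperbolic surface embedded in this space.

The intersection of $\Sigma$ with the open surface $C'\times(0,1)$ is closed in that surface by compactness, and open in it by invariance of domain. It therefore equals $T\times(0,1)$, where $T$ is a union of components of $C'$. The set $T\times\{\frac12\}$ is closed in $\Sigma$, so $T$ is a finite union of circles.

No nonempty open subset of $\Sigma$ lies in the graph $G$, so $\Sigma$ is the closure of $T\times(0,1)$. Thus $\Sigma$ consists of the finite immersed graph $\Gamma=\Sigma\cap G$ with the cylinders $T\times[0,1]$ attached. In particular, $\chi(\Gamma)=\chi(\Sigma)<0$.

Cut each cylinder along its core, and cap the two new boundary circles with discs. The result is a closed surface with 1-skeleton $\Gamma$, and the boundary of each face covers $C$. It is $w$-polygonal with $\chi(\Gamma)<0$. ∎

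## 3. Proof of Theorem B

### 3.1. Balanced cycles

Write $A=a^{-1}$ and $B=b^{-1}$. The *Whitehead graph* $W$ has vertices $a,A,b,B$ and one edge for each vertex of $C$. The vertex of $C$ between consecutive letters $s,t$ gives an edge of $W$ joining $s^{-1}$ to $t$. Since $w$ is cyclically reduced, $W$ has no loops.

For $s\in\{a,b\}$, let $L_s$ be the set of edges of $C$ labelled $s$. For $u\in L_s$, let $\iota u$ and $\tau u$ be its initial and terminal vertices as an edge of a labelled graph, and regard them as edges of $W$. Then $\iota$ is a bijection from $L_s$ to the edges of $W$ at $s$, and $\tau$ is a bijection from $L_s$ to the edges at $s^{-1}$.

A *cycle* in $W$ is an embedded circle, possibly a digon. For distinct $u,v\in L_s$, a cycle *uses $\{u,v\}$ at $s$* if it contains $\iota u$ and $\iota v$. It *uses $\{u,v\}$ at $s^{-1}$* if it contains $\tau u$ and $\tau v$. A finite family of cycles with positive rational weights is *balanced* if every such pair is used with the same total weight at $s$ as at $s^{-1}$.

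The following is one direction of [KO, Lemma 10]. We include a proof.

**Lemma 1.** *If $W$ has a balanced family containing a cycle of length at least three, then $w$ is polygonal.*

*Proof.* Clear denominators and repeat cycles, so that all weights are $1$. Let $\Gamma$ have one vertex for each cycle in the family. For each $s$ and each pair in $L_s$, match the cycles using the pair at $s$ with those using it at $s^{-1}$. Draw an $s$-edge from each of the former to its partner.

The half-edges of $\Gamma$ at a cycle $Z$ correspond to the vertices of $Z$. Hence $\Gamma$ is immersed and $\chi(\Gamma)=\sum_Z(1-|Z|/2)<0$.

Define a graph $T$ with vertices $(Z,c)$, where $c$ is an edge of $Z$. Each edge $Z\to Z'$ of $\Gamma$, arising from a pair $\{u,v\}$, gives two edges of $T$:
$$(Z,\iota u)\to(Z',\tau u),\qquad (Z,\iota v)\to(Z',\tau v).$$
At $(Z,c)$, the two ends of $c$ in $Z$ give exactly one half-edge of $T$ over each half-edge of $C$ at $c$. So $T$ covers $C$.

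Attach a disc to $\Gamma$ along each circle of $T$. The link of the vertex $Z$ is then the cycle $Z$ itself. The result is therefore a closed surface, and it is $w$-polygonal. ∎

### 3.2. Two walkers

A *tour* of a directed graph is a pair of closed directed walks of equal length, followed in step by two walkers who are never at the same vertex at the same time. Its *load* is the vector recording how often each edge is traversed by the two walkers together.

**Lemma 2.** *Let $H$ be a finite directed graph with edge set $E$, in which each vertex has equal in-degree and out-degree. Suppose that all loops are at two vertices $P$ and $N$, each of out-degree at most $|E|/2$. Then there are finitely many tours with positive rational weights whose total load is $1$ on every edge.*

*Proof.* Let $K$ be the cone of nonnegative rational combinations of loads, and identify sets of edges with their indicator vectors. We must show that $E\in K$. For a simple directed cycle $Z$ and a loop $\lambda$ at $P$, we have three constructions.

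1. If $|Z|\ge2$, then $Z\in K$. Both walkers go round $Z$, one step apart.
2. If $Z$ avoids $P$, then $Z+|Z|\lambda\in K$. One walker goes round $Z$ while the other repeats $\lambda$.
3. If $Z$ passes through $P$ and $|Z|\ge2$, then $Z+(|Z|-2)\lambda\in K$. Both walkers follow the closed walk $Z\lambda^{|Z|-2}$, half a period apart. Exactly one of them is at $P$ at each time.

Let $\Lambda$ be the set of loops at $P$, and let $k$ be the number of loops at $N$. By symmetry, assume $k\le|\Lambda|$. Since in-degrees equal out-degrees, $E_0=E\setminus\Lambda$ can be partitioned into simple directed cycles. If $\Lambda$ is empty, there are no loops and construction 1 finishes the proof.

Otherwise fix $\lambda\in\Lambda$. Apply construction 2 to the loops at $N$, and construction 1 to the other cycles of $E_0$. This gives $E_0+k\lambda\in K$.

Alternatively, apply construction 2 or 3 to every cycle of $E_0$. Exactly $\deg^+P-|\Lambda|$ of these cycles pass through $P$. So $E_0+k'\lambda\in K$, where
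$$k'=|E_0|-2(\deg^+P-|\Lambda|)=|\Lambda|+|E|-2\deg^+P\ \ge\ |\Lambda|.$$
By convexity, $E_0+|\Lambda|\lambda\in K$. Averaging over $\lambda\in\Lambda$ gives $E\in K$. ∎

### 3.3. The construction

Call an edge of $W$ joining $s$ and $t$ an *$st$-edge*. There are $\alpha$ edges of type $aA$ and $\beta$ of type $bB$. Call the other $2l$ edges *mixed*.

Since $\deg a=\deg A$ and $\deg b=\deg B$, there are equally many $ab$-edges and $AB$-edges, say $x$ of each. Likewise there are equally many $Ab$-edges and $aB$-edges, say $y$ of each. The last two types come from consecutive letters of the same sign. Hence $x+y=l$ and $\sigma=2(y-x)$.

The hypothesis now reads $|x-y|\le\min(\alpha,\beta)$, which is symmetric in $a$ and $b$. So assume
$$|x-y|\le\beta\le\alpha .$$
Set aside $\alpha-\beta$ of the $aA$-edges and call them *extra*. Partition the remaining edges into perfect matchings of the four vertices: $x$ of type $\{ab,AB\}$, $y$ of type $\{Ab,aB\}$, and $\beta$ of type $\{aA,bB\}$.

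**Paths from $a$ to $A$.** Form a directed graph $H$ with edge set $L_b$, in which $u$ runs from $\iota u$ to $\tau u$, after the following identifications:

- all $ab$-edges and $AB$-edges become one vertex $P$;
- all $Ab$-edges and $aB$-edges become one vertex $N$;
- each $bB$-edge remains a vertex of its own.

In-degree and out-degree both equal $x$ at $P$, $y$ at $N$, and $1$ elsewhere. There are $x+y+\beta\ge2\max(x,y)$ edges. Since $|w|>1$, loops occur only at $P$ and $N$. Fix weighted tours of $H$ as in Lemma 2.

Consider one moment of a tour, at which the walkers arrive along $u,v$ and leave along $u',v'$. According to the walkers' positions, the edges $\tau u,\tau v,\iota u',\iota v'$ form the following subgraph of $W$. Here $h,h'$ denote distinct $bB$-edges.

| Positions of the walkers | Subgraph of $W$ |
|---|---|
| $h$ and $h'$ | the digon $h\cup h'$ |
| $P$ and $h$ | a path $a,b,B,A$ |
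| $N$ and $h$ | a path $a,B,b,A$ |
| $P$ and $N$ | two paths, $a,b,A$ and $a,B,A$ |

**The family.** Take the following cycles.

- **(I)** For every two of the perfect matchings, take the components of their union, with weight $1$.
- **(II)** For every two $aA$-edges of which at least one is extra, take the digon they form, with weight $1$.
- **(III)** For every extra edge $e$ and every moment of every tour, take the digon in the table, or close each path in the table with $e$. Give these cycles the weight of the tour.

Since $x+y>0$ and $|x-y|\le\beta$, at least two of $x,y,\beta$ are positive. So (I) contains a cycle of length four.

**Balance at $b$ and $B$.** In (I), every pair is used once at $b$ and once at $B$. The cycles in (II) avoid these vertices. In (III), for each extra edge, a step in which the walkers traverse $\{u,v\}$ gives one use of that pair at $b$, on departure, and one at $B$, on arrival. This accounts for all uses.

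**Balance at $a$ and $A$.** We check that any two edges at $a$ lie together in cycles of total weight $1$. The same argument applies at $A$.

- If neither edge is extra, they lie together in exactly one cycle, from (I).
- If one is extra and the other is an $aA$-edge, they lie together in exactly one cycle, from (II).
- If one is an extra edge $e$ and the other is a mixed edge $c$, only (III) contributes. Exactly one end of $c$ is in $\{b,B\}$, so $c$ is either $\iota u$ or $\tau u$ for a unique $u\in L_b$. There is one cycle containing $e$ and $c$ for each traversal of $u$. By Lemma 2, their total weight is $1$.

The family is balanced, so $w$ is polygonal by Lemma 1. ∎

## 4. Consequences of Theorem B

**Corollary 3.** *The following words in $F_2$ are polygonal.*

1. *$\prod_i a^{p_i}b^{q_i}$, where all $|p_i|,|q_i|>1$.*
2. *$\prod_i a^{p_i}b^{q_i}$, where the exponents are nonzero and $\sigma=0$.*
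3. *$\prod_i a^{m_i}b^{-1}a^{n_i}b$, for arbitrary nonzero $m_i,n_i$.*
4. *Every word that involves both generators and is shortest in its $\operatorname{Aut}(F_2)$-orbit.*

Items 1 and 2 contain parts (1) and (2) of [KW, Theorem 1.2]. Item 3 contains parts (3) and (4), without their restrictions on the sizes and signs of the exponents. Item 4 gives the Tiling Conjecture for words in rank two, because a diskbusting word (one lying in no proper free factor) involves both generators.

*Proof.* In item 1, $|\sigma|\le2l\le2\min(\alpha,\beta)$. Item 2 is immediate. In item 3 the exponents of $b$ alternate in sign, so
$$\sigma=\sum_i\operatorname{sign}(p_i)\big(\operatorname{sign}q_{i-1}+\operatorname{sign}q_i\big)=0 .$$

For item 4, cyclically permute $w$ into the form of Theorem B, and define $x,y$ as in §3.3. The automorphism fixing $a$ and sending $b$ to $ba$ inserts $x+y+\beta$ letters into the cyclic word. It also creates $x$ disjoint cancelling pairs, one for each occurrence of $bA$ or $aB$. Minimality gives $2x\le x+y+\beta$.

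Using $b\mapsto bA$ instead gives $2y\le x+y+\beta$. Thus $|x-y|\le\beta$, and by symmetry $|x-y|\le\alpha$. Theorem B applies. ∎

## References

- **[K]** S. Kim, *Geometricity and polygonality in free groups*, Internat. J. Algebra Comput. 21 (2011); arXiv:0910.5019.
- **[KO]** S. Kim and S. Oum, *Hyperbolic surface subgroups of one-ended doubles of free groups*, J. Topol. 7 (2014); arXiv:1009.3820.
- **[KW]** S. Kim and H. Wilton, *Polygonal words in free groups*, Q. J. Math. 63 (2012), 399–421; arXiv:0910.4709.
- **[LT]** Le Xuan Hoang and Tran Nguyen Nam Hung, *Surface subgroups of Baumslag doubles along short words*, arXiv:2609.21191 (2026).
- **[Sc]** P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. (2) 17 (1978), 555–565.
- **[St]** J. R. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983), 551–565.
- **[Wil]** H. Wilton, *Essential surfaces in graph pairs*, J. Amer. Math. Soc. 31 (2018); arXiv:1701.02505.
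- **[Wis]** D. T. Wise, *Subgroup separability of graphs of free groups with cyclic edge groups*, Q. J. Math. 51 (2000), 107–129.

Numbered results in [K], [KO] and [KW] refer to the arXiv versions.
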